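\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyphens]{url}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\DF}{\mathsf{DF}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\hod}{\mathrm{Hod}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tw}[1]{\langle #1\rangle}
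\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inhom}{\underline{Hom}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sym}{Sym}

\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}

\begin{document}

\title{Prismatic Poincar\'e duality by blowing up the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Poincar\'e duality for the prismatic $F$-gauge of a proper smooth formal algebraic space, using only first Chern classes and the blowup of the diagonal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

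\subsection{Goal}
For a closed oriented manifold $X$, Poincar\'e duality with field coefficients is a property of a single cohomology class: the class of the diagonal in $\H^*(X)\otimes\H^*(X)$ is a perfect copairing.

If $X$ is a compact complex manifold of dimension $d\ge1$, one can find this class without knowing what a cycle class is. Let $\pi\colon B\to X\times X$ be the blowup of the diagonal, let $E$ be the exceptional divisor, and put $q=\pr_1\circ\pi$ and $h=c_1(\O(-E))$. The blowup formula gives a unique expansion
\begin{equation}\label{expansion}
-h^d=\pi^*\delta+\sum_{i=1}^{d-1}q^*(a_i)\,h^i,
\end{equation}
and $\delta$ is the class of the diagonal.

Our goal is to take (\ref{expansion}) as a definition in prismatic cohomology, and to deduce duality directly from it.

\subsection{Results}
Let $(A,I)$ be a prism, possibly animated, and let $\bar A=A/I$. The prismatic cohomology of Bhatt and Scholze \cite{bs}, together with its Nygaard filtration and Frobenius, is an $F$-gauge over $(A,I)$ in the sense of Tang \cite{tang}. We reprove his duality theorem \cite[Theorem 1.2]{tang}.

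\begin{theorem}[Definition \ref{defdelta}, Theorem \ref{duality}]\label{main}
Let $X$ be a proper smooth formal algebraic space of pure relative dimension $d$ over $\spf(\bar A)$. Then $\RG_\Prism(X/A)$ is a dualizable $F$-gauge, and a canonical class $\delta$, defined by (\ref{expansion}) when $d\ge1$, induces an isomorphism of $F$-gauges
$$\RG_\Prism(X/A)^\vee\cong\RG_\Prism(X/A)\{d\}[2d].$$
\end{theorem}

As in \cite{tang}, it suffices to check perfectness in Hodge cohomology over an algebraically closed field. There, two properties of $\delta$ can be read off from (\ref{expansion}). First, $\pi^*\delta$ is divisible by $h$, which gives $(a\otimes1)\delta=(1\otimes a)\delta$ for all $a$. Second, on a fiber of $q$ the terms involving the $a_i$ disappear while $h^d$ stays nonzero, so $\delta$ is nonzero on each $\{x\}\times X$. By the first property, the left tensor factors of $\delta$ span an ideal. By the second, it is the unit ideal. This is perfectness.

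The precise form of Tang's theorem \cite[Theorem 6.4]{tang} says that the duality is induced by his syntomic cycle class of the diagonal. We recover this too, by an argument that the proof of Theorem \ref{main} does not use.

\begin{theorem}[Proposition \ref{compare}]
The class $\delta$ is the image of the class of the diagonal in any theory of syntomic cycle classes that is functorial, multiplicative, and given by $c_1$ on divisors. In particular, the isomorphism of Theorem \ref{main} agrees with Tang's.
\end{theorem}

The proof in \cite{tang} first constructs cycle classes for all regular immersions. This takes weighted homotopy invariance of syntomic cohomology, Thom classes on classifying stacks, and the local cohomology of the deformation to the normal cone. It then identifies the Hodge Gysin map with a map from Grothendieck duality. Guo and Reinecke \cite{gr} prove a duality with coefficients for smooth proper maps of smooth formal $\O_K$-schemes, obtaining the trace from the \'etale trace through the full faithfulness of \'etale realization. Annala, Hoyois and Iwasa \cite{ahi} prove Atiyah duality for motivic spectra, which covers the projective case. Kipp \cite{kipp} treats all smooth morphisms in a six-functor formalism, using a criterion of Zavyalov \cite{zav}. Both \cite{ahi} and \cite{kipp} rely on Tang's motivic Gysin map \cite{gysin}.

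Each of these works proves more than Theorem \ref{main} in some direction, and we do not reprove those further results, such as the general cycle classes of \cite{tang}. Our point is that Theorem \ref{main} needs no theory of Thom classes, Gysin maps or supports, no deformation space, and no construction of a trace. Serre duality enters once, over a field, to show that one linear map is not injective.

Several ingredients are borrowed. The plan of building a copairing and testing it on Hodge cohomology is due to Clausen \cite{clausen} and Tang, and Lemma \ref{criterion} is in substance contained in \cite[\S2]{tang}. Formula (\ref{expansion}) is a variant of Gabber's definition of the \'etale cycle class \cite[Definition 1.1.2]{fujiwara}. Tang remarks in \cite[\S5.2]{tang} that Gabber's formula describes his class, granted a suitable blowup decomposition with supports; for the diagonal, the retraction $\pr_1$ lets us drop the supports. The blowup formula is classical \cite{gros}, see also \cite[\S9.4]{apc}. The identity $(a\otimes1)\delta=(1\otimes a)\delta$ is familiar from Frobenius algebras, and a similar reduction of it to divisors appears in the treatment of Weil cohomologies in \cite[\texttt{0FFG}]{stacks}. What we add is the direct passage from (\ref{expansion}) to perfectness.

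\subsection{Conventions}
Categories are $\infty$-categories, modules are complexes, and tensor products and quotients are derived. Modules over $A$ are $(p,I)$-complete. A \emph{space} is a proper smooth formal algebraic space over $\spf(\bar A)$, and products of spaces are taken over $\spf(\bar A)$. We abbreviate
$$\HH(Y)=\RG_\Prism(Y/A),\qquad M\tw{n}=M\{n\}[2n].$$

\section{\texorpdfstring{$F$}{F}-gauges and their Hodge fibers}

This section lists the results that we quote, and reduces questions on dualizable $F$-gauges to linear algebra over a field.

\subsection{Reminders}\label{reminders}
Let $R$ be the ring $A$ with the filtration $\fil^mR=I^{\max(m,0)}$, and let $\DF(A)$ be the category of filtered $R$-modules. For $N\in\DF(A)$, multiplication by $I$ factors as
\begin{equation}\label{tu}
I\otimes_A\fil^{m}N\xrightarrow{\ u\ }\fil^{m+1}N\xrightarrow{\ t\ }\fil^{m}N.
\end{equation}
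Up to translation of the filtration, the cofiber of $t$ is $\gr N$, and the cofiber of $u$ is $N^\dr=N\otimes_R\bar A$, where $\bar A$ is trivially filtered.

An \emph{$F$-gauge} is a module $M\in\D(A)$, an object $N\in\DF(A)$ with underlying module $\varphi^*M$, and a filtered isomorphism $N[1/I]\cong I^\bullet M$. The last datum amounts to an identification $M\cong\colim_{m\to\infty}I^{-m}\otimes_A\fil^mN$. Hence the category of $F$-gauges is the equalizer of two exact symmetric monoidal functors $\DF(A)\to\D(A)$, namely
\begin{equation}\label{equalizer}
N\mapsto\colim_{m\to-\infty}\fil^mN\qquad\text{and}\qquad N\mapsto\varphi^*\colim_{m\to\infty}I^{-m}\otimes_A\fil^mN.
\end{equation}
We denote the $F$-gauge simply by $M$. It is zero if and only if $N$ is, and by \cite[Proposition 4.6.1.11]{ha} it is dualizable if and only if $N$ is.

\begin{definition}[Hodge fibers]
A \emph{geometric point} is a map $s\colon\bar A\to k$ to an algebraically closed field of characteristic $p$. The \emph{Hodge fiber} of an $F$-gauge $M$ at $s$ is
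$$M_s=\bigoplus_{m\in\Z}\gr^m(N^\dr)\otimes_{\bar A}k\in\D(k).$$
\end{definition}

The functor $M\mapsto M_s$ is exact and symmetric monoidal, and it takes the Breuil--Kisin twist $A\{1\}$ to $k$. For a space $Y$, put
$$S^n(Y)=\pi_0\Hom(A,\HH(Y)\tw{n}),\qquad\H^*_\hod(Y_s)=\bigoplus_{m,n}\H^m(Y_s,\Omega^n),$$
where $\Hom$ is taken in $F$-gauges and $\H^*_\hod$ is graded by $m+n$. We use two facts about prismatic cohomology.

\begin{description}
\item[De Rham comparison] $\HH$ is a contravariant functor from spaces to commutative algebras in $F$-gauges, taking finite disjoint unions to products. The Nygaard filtered module $N$ of $\HH(Y)$ has $\gr^mN=0$ for $m<0$, and $N^\dr$ is naturally and multiplicatively the Hodge filtered de Rham cohomology of $Y/\bar A$. See \cite[Theorems 1.8, 1.16]{bs} and \cite[\S5.1, \S5.2]{apc}. Thus the cohomology ring of $\HH(Y)_s$ is $\H^*_\hod(Y_s)$, and there are multiplicative maps $S^n(Y)\to\H^{2n}_\hod(Y_s)$.
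\item[First Chern class] There is a natural homomorphism $c_1\colon\operatorname{Pic}(Y)\to S^1(Y)$ whose image in $\H^2_\hod(Y_s)$ is the usual $\dlog$ class, up to a sign convention that will not matter.
\end{description}

The second fact is obtained as follows. By (\ref{equalizer}), $\Hom(A,M)$ is the equalizer of the canonical and Frobenius maps $\fil^0N\rightrightarrows\varphi^*M$. The Frobenius equivariant map from absolute to relative Nygaard filtered prismatic cohomology \cite[Construction 5.6.1]{apc} therefore induces multiplicative maps
\begin{equation}\label{abstorel}
\H^{2n}_\syn(Y,\Z_p(n))\to S^n(Y).
\end{equation}
We take the image of the syntomic first Chern class of \cite[\S7.5]{apc}, which lifts the de Rham one by \cite[Theorem 7.6.2]{apc}. These references are written for bounded prisms, and one passes to animated prisms and algebraic spaces by left Kan extension and descent. They are also the foundations used in \cite{tang}, and we need nothing else about prismatic cohomology to prove Theorem \ref{main}.

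From coherent cohomology we use that $\RG(Y,\Omega^n)/p$ is a perfect $\bar A/p$-module whose formation commutes with base change \cite[\S6.1.3]{sag}. Over $k$, we use the K\"unneth formula for Hodge cohomology and the following two classical results.

\begin{description}
\item[Projective bundles] For a vector bundle $V$ of rank $r$ on $Y_s$, the ring $\H^*_\hod(\P(V))$ is free over $\H^*_\hod(Y_s)$ on the $c_1(\O(1))^i$ with $0\le i<r$. See \cite{gros} or \cite[\S9.1]{apc}.
\item[Serre duality] On a proper smooth algebraic space of pure dimension $d$ over $k$, the group $\H^d(\Omega^d\otimes L^{-1})$ is dual to $\H^0(L)$, naturally in the line bundle $L$. See \cite{rd} for schemes and \cite[\S2]{nironi} in general.
\end{description}

\subsection{A fiberwise criterion}

\begin{lemma}\label{criterion}\leavevmode
\begin{enumerate}
\item For every space $Y$, the $F$-gauge $\HH(Y)$ is dualizable.
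\item A map of dualizable $F$-gauges is an isomorphism if it is so on every Hodge fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\PP\subseteq\DF(A)$ be the thick subcategory generated by the translates of $R$. Its objects are dualizable, complete for their filtration, and have $\gr^m=0$ for $m\ll0$. It contains $\bar A=R^\dr$, $\gr R$, and the termwise quotient $K=R\otimes_A\bar A/p$.

We claim that $N\in\DF(A)$ is dualizable if and only if $N\otimes K\in\PP$. By $(p,I)$-completeness, the translates of $K$ are compact generators of $\DF(A)$, and tensoring with $K$ or $K^\vee$ is conservative. If $N$ is dualizable, then $N\otimes K$ is compact, so it lies in $\PP$. Conversely, suppose $N\otimes K\in\PP$. For any $L$, the map $\inhom(N,R)\otimes L\to\inhom(N,L)$, tensored with $K^\vee$, is the corresponding map for $N\otimes K$. So it is an isomorphism, and $N$ is dualizable.

(1) Let $N$ be the filtered module of $\HH(Y)$. By (\ref{tu}), $N\otimes K$ is an extension of translates of $(N/p)^\dr$ and $G=\gr(N/p)$, so it suffices to show that these lie in $\PP$. The first has a finite filtration whose graded pieces $Q^m=\RG(Y,\Omega^m)[-m]/p$ are perfect over $\bar A$, so it lies in $\PP$. The second is a module over $\gr R=\sym_{\bar A}(I/I^2)$ in grades $\ge0$, with reduction $G\otimes_{\gr R}\bar A=\bigoplus_mQ^m$. Its piece in grade $0$ is therefore $Q^0$. The cofiber of $Q^0\otimes_{\bar A}\gr R\to G$ lives in grades $\ge1$ and has reduction $\bigoplus_{m\ge1}Q^m$. Repeating this, we reach after finitely many steps a module whose grades are bounded below and whose reduction is zero, and such a module is zero. So $G$ is a finite extension of translates of the $Q^m\otimes_{\bar A}\gr R$, and $G\in\PP$.

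(2) Let $N$ be the filtered module of the cofiber, which is dualizable. Then $\bigoplus_m\gr^m(N^\dr)/p$ is a perfect $\bar A/p$-module with vanishing geometric fibers, so it is zero. Hence $u$ is an isomorphism on $\gr(N\otimes K)$. Since $N\otimes K\in\PP$, these graded pieces vanish for $m\ll0$, and thus for all $m$. Completeness of the filtration gives $N\otimes K=0$, so $N=0$.
\end{proof}

By Lemma \ref{criterion}, the K\"unneth and projective bundle formulas for Hodge cohomology imply the same formulas for $F$-gauges:
$$\HH(Y)\otimes\HH(Y')\cong\HH(Y\times Y'),\qquad\bigoplus_{i=0}^{r-1}\HH(Y)\tw{-i}\cong\HH(\P(V)).$$

\section{The class of the diagonal}

Let $W\to Z$ be a closed immersion of spaces of pure codimension $r\ge1$. \'Etale locally on $Z$, it is the pullback of $0\times\A^m\to\A^r\times\A^m$ along an \'etale map. Its blowup $\pi\colon B\to Z$ (see \cite{kr} for an animated base) is then the pullback of the standard one. So $B$ is a space, and its formation commutes with base change. The exceptional divisor $E$ is a $\P^{r-1}$-bundle over $W$ with $\O(-E)|_E=\O(1)$. Put $h=c_1(\O(-E))\in S^1(B)$.

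\begin{proposition}[Blowup formula]\label{blowup}
If $\rho\colon Z\to W$ is a retraction, then the map
$$\HH(Z)\oplus\bigoplus_{i=1}^{r-1}\HH(W)\tw{-i}\to\HH(B),\qquad(z,(w_i))\mapsto\pi^*z+\sum_{i=1}^{r-1}\pi^*\rho^*(w_i)\,h^i,$$
is an isomorphism of $F$-gauges.
\end{proposition}

\begin{proof}
By Lemma \ref{criterion}, we may replace all spaces by their fibers over $k$, and $\HH$ by the Hodge complex $\bigoplus_n\RG(-,\Omega^n)[-n]$. Let $J_Z^n$ and $J_B^n$ be the kernels of the surjections $\Omega^n_Z\to\Omega^n_W$ and $\Omega^n_B\to\Omega^n_E$. We claim that $J_Z^n\to\mathrm{R}\pi_*J_B^n$ is an isomorphism.

The claim is \'etale local on $Z$, so we may take $W\to Z$ to be $0\times\A^m\to\A^r\times\A^m$. Decomposing forms according to their degree along $\A^m$, we reduce to $m=0$. Let $x_1,\ldots,x_r$ be the coordinates. On the chart of $B$ where $x_i=x_1y_i$ for $i>1$, the forms
$$\d x_1/x_1\qquad\text{and}\qquad\d x_i/x_1=\d y_i+y_i\,\d x_1/x_1$$
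are a basis of $\Omega^1_B(\log E)$, and likewise on the other charts. So $\Omega^1_B(\log E)=(\pi^*\Omega^1_Z)(E)$, and
$$J_B^n=\Omega_B^n(\log E)(-E)=(\pi^*\Omega^n_Z)((n-1)E).$$
As $B$ is the total space of $\O(-1)$ over $\P^{r-1}$, we have
$$\RG(B,\O((n-1)E))=\bigoplus_{l\ge1-n}\RG(\P^{r-1},\O(l)).$$
This is the ideal $(x_1,\ldots,x_r)$ for $n=0$, and it is $k[x_1,\ldots,x_r]$ for $1\le n\le r$. The projection formula now proves the claim.

The claim says that restriction identifies the cofiber of $\HH(Z)\to\HH(B)$ with that of $\HH(W)\to\HH(E)$. By the projective bundle formula, the latter is $\bigoplus_{i=1}^{r-1}\HH(W)\,h^i$. Since $\rho$ is a retraction, the summands $\HH(W)\tw{-i}$ in the statement map isomorphically onto these.
\end{proof}

Now let $X$ be a space of pure dimension $d$. For $d\ge1$, we apply Proposition \ref{blowup} to the diagonal $\Delta\colon X\to X\times X$ and the retraction $\pr_1$. Put $q=\pr_1\circ\pi$.

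\begin{definition}\label{defdelta}
For $d\ge1$, the \emph{diagonal class} $\delta$ is the composite
$$A\xrightarrow{\ -h^d\ }\HH(B)\tw{d}\to\HH(X\times X)\tw{d}=\HH(X)\otimes\HH(X)\tw{d},$$
where the second map is the projection given by Proposition \ref{blowup}. Equivalently, $\delta\in S^d(X\times X)$ is the unique class for which (\ref{expansion}) holds with some $a_i\in S^{d-i}(X)$. For $d=0$ the diagonal is open and closed, and $\delta\in S^0(X\times X)$ is its idempotent.
\end{definition}

No choice is involved, so $\delta$ is compatible with isomorphisms of spaces and with change of prism.

\section{Poincar\'e duality}

\subsection{Perfectness of the diagonal class}
The geometric input is the following lemma on divisors.

\begin{lemma}\label{divisor}
Let $Y$ be a proper smooth algebraic space of pure dimension $e\ge1$ over an algebraically closed field, let $E\subset Y$ be a smooth divisor, and let $h=c_1(\O(-E))\in\H^1(Y,\Omega^1)$.
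\begin{enumerate}
\item If $b\in\H^*_\hod(Y)$ restricts to zero on $E$, then $hb=0$.
\item If $E\cong\P^{e-1}$ and $\O(-E)|_E\cong\O(1)$, then $h^e\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial$ be the boundary map of the residue sequence
$$0\to\Omega_Y^{n+1}\to\Omega_Y^{n+1}(\log E)\to\Omega_E^n\to0.$$
For $b\in\H^m(Y,\Omega^n)$ we have $\partial(b|_E)=\pm hb$. Indeed, take an affine \'etale cover on whose members $E$ has equations $f_i$, and represent $b$ by a \v{C}ech cocycle $(b_{i_0\ldots i_m})$. The cochain $(\dlog f_{i_0}\wedge b_{i_0\ldots i_m})$ lifts $b|_E$, and its coboundary is $(\dlog(f_{i_1}/f_{i_0})\wedge b_{i_1\ldots i_{m+1}})$. This proves (1).

For (2), consider the exact sequence
$$\H^{e-1}(E,\Omega_E^{e-1})\xrightarrow{\ \partial\ }\H^e(Y,\Omega^e)\to\H^e(Y,\Omega^e(E)).$$
The second map is Serre dual to $\H^0(Y,\O(-E))\to\H^0(Y,\O)$, whose image does not contain $1$. So the second map is not injective, and $\partial\ne0$. The source of $\partial$ is spanned by $h^{e-1}|_E$, whose image is $\pm h^e$.
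\end{proof}

\begin{theorem}[Prismatic Poincar\'e duality]\label{duality}
For every space $X$ of pure dimension $d$, the map of $F$-gauges
$$\HH(X)^\vee\to\HH(X)\{d\}[2d]$$
induced by $\delta$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{criterion}, both sides are dualizable and it suffices to treat each Hodge fiber. So we replace $X$ and $B$ by their fibers over $k$, and all classes by their images in Hodge cohomology. Let $V=\H^*_\hod(X)$. This is a finite dimensional graded commutative algebra, and $V^0$ is the ring of locally constant $k$-valued functions on $X$. Choose a homogeneous basis $(v_j)$ of $V$, and write
$$\delta=\sum_ju_j\otimes v_j\in V\otimes V$$
with $u_j$ homogeneous. We must show that $(u_j)$ is a basis. It is enough to show that its span $U$ is all of $V$. If $d=0$, then $X$ is a finite set of points and $\delta$ is the characteristic function of the diagonal, so this is clear. Assume $d\ge1$.

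\emph{Step 1: $U$ is an ideal.} Let $a\in V$. The class $b=\pi^*(a\otimes1-1\otimes a)$ vanishes on $E$, because $\pi$ maps $E$ into the diagonal. So $hb=0$ by Lemma \ref{divisor}(1). By (\ref{expansion}), $\pi^*\delta$ is a multiple of $h$, and hence $b\cdot\pi^*\delta=0$. Since $\pi^*$ is injective by Proposition \ref{blowup}, we get
$$(a\otimes1)\delta=(1\otimes a)\delta.$$
The right side lies in $U\otimes V$. Taking the coefficient of $v_j$ on the left gives $au_j\in U$.

\emph{Step 2: $U$ contains $1$.} Let $x\in X(k)$. The fiber $Y=q^{-1}(x)$ is the blowup of $\{x\}\times X$ at the point $(x,x)$, and $E$ restricts to its exceptional divisor. Each $a_i$ has positive degree $2(d-i)$, so it restricts to zero at $x$, and $q^*a_i$ restricts to zero on $Y$. Therefore (\ref{expansion}) and Lemma \ref{divisor}(2) give
$$(\pi^*\delta)|_Y=-h^d|_Y\ne0.$$
It follows that $\delta|_{\{x\}\times X}=\sum_j(u_j|_x)\,v_j$ is nonzero, so some $u_j$ of degree $0$ is nonzero at $x$. The ideal $U\cap V^0$ of $V^0$ thus has no common zero, and it contains $1$.

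Hence $U=V$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Comparison with the syntomic cycle class}
Suppose that each closed immersion $W\to Z$ of codimension $r\ge1$ between smooth formal algebraic spaces over $\spf(\bar A)$ is assigned a class $\cl_{W/Z}\in\H^{2r}_\syn(Z,\Z_p(r))$, subject to two rules.
\begin{description}
\item[Functoriality] The class commutes with pullback along maps transverse to $W$.
\item[Normalization] If $W$ is the transverse intersection of smooth, possibly empty, divisors $D_1,\ldots,D_r$, then $\cl_{W/Z}=\prod_ic_1(\O(D_i))$.
\end{description}
Both rules follow from the properties that characterize Tang's classes in \cite[Theorem 1.4]{tang}. In codimension $0$, the class of an open and closed subspace is its idempotent, so there is nothing to compare when $d=0$.

\begin{proposition}\label{compare}
For any such assignment and any space $X$ of pure dimension $d\ge1$, the map (\ref{abstorel}) takes the class $\cl_\Delta$ of the diagonal to $\delta$.
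\end{proposition}

\begin{proof}
We first consider a vector bundle $T$ of rank $d$ on $X$, the bundle of lines $P=\P(T\oplus\O)$, and its section $X=\P(\O)$. By the syntomic projective bundle formula \cite[\S9.1]{apc}, $\cl_{X/P}$ is uniquely a polynomial of degree $\le d$ in $c_1(\O(1))$ with coefficients in the syntomic cohomology of $X$. Its coefficient in degree $d$ lies in $\H^0_\syn(X,\Z_p(0))=\H^0_{\text{\'et}}(X,\Z_p)$, so it can be computed \'etale locally on $X$. Where $T$ is trivial, the section is a transverse intersection of $d$ hyperplanes. So this coefficient is $1$.

From now on we work in $S^*$. Let $Z=X\times X$, and let $\Pi\colon D\to Z\times\P^1$ be the blowup of $\Delta\times0$; this is the usual deformation space of \cite[\S5.1]{fulton}. Its exceptional divisor is $P$ as above, with $T$ the tangent bundle. The strict transform of $Z\times0$ is $B$, which meets $P$ transversally in $E$. So $\eta=c_1(\O(-P))$ restricts to $c_1(\O(1))$ on $P$, to $h$ on $B$, and to $0$ on $Z\times\infty$.

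The strict transform of $\Delta\times\P^1$ is disjoint from $B$. It meets $P$ transversally in $\P(\O)$, and $Z\times\infty$ transversally in $\Delta$. Let $\gamma\in S^d(D)$ be its class. By Proposition \ref{blowup} in codimension $d+1$, we can write
$$\gamma=\Pi^*\beta+\sum_{i=1}^db_i\,\eta^i,$$
with $\beta\in S^d(Z\times\P^1)$ and with $b_i\in S^{d-i}(X)$ pulled back along the first projection. Restricting to $P$ gives $b_d=1$, by the first paragraph. Restricting to $Z\times\infty$ gives $\beta|_{Z\times\infty}=\cl_\Delta$. By the projective bundle formula for $Z\times\P^1$, we then also have $\beta|_{Z\times0}=\cl_\Delta$. Finally, restricting to $B$ gives
$$0=\pi^*\cl_\Delta+\sum_{i=1}^{d-1}q^*(b_i)\,h^i+h^d,$$
which is the equation (\ref{expansion}) that defines $\delta$.
\end{proof}

\end{document}
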